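\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3.2cm,vmargin=3.4cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coroll}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{organization}{Organization of the paper}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\EP}{\mathrm{EP}}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\labelenumi}{(\roman{enumi})}

\title{Universality and stabilization of the spectral orders and metrics on contactomorphism groups of jet spaces}
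\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a closed connected $n$-manifold $N$, Zapolsky constructed biinvariant partial orders on contactomorphism groups of $J^1N$ and $T^*N\times S^1$, and integer-valued metrics in the latter case, for which $\Z$ embeds isometrically. We sharpen these theorems for every $N$. Testing contactomorphisms on Legendrians in $J^1(N\times M)$ gives a biinvariant order with strictly fewer relations; in particular Zapolsky's order is not the Eliashberg--Polterovich order. We compute his order and metrics exactly on a copy of $C^\infty_c((0,\infty))$, and deduce that the group contains every countable partially ordered set and every countable integer-valued metric space. Finally, the stabilized metric is at most $2n+3$ times the original one, and on some elements it is at least three times as large. For Hamiltonian diffeomorphisms of $T^*S^1$ our comparison is optimal. The tools are generating functions, a parity argument for involutions, and sheaves.
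\end{abstract}

\section{Introduction and results}

Eliashberg and Polterovich \cite{EP} proposed to write $\phi\le_\EP\psi$ when a nonnegative contact isotopy leads from $\phi$ to $\psi$. Generating functions give a second way of comparing contactomorphisms. It was used by Bhupal \cite{Bh} to order those of $\R^{2n+1}$, and by Sandon \cite{S1} to measure those of $\R^{2n}\times S^1$. Zapolsky \cite{Z} treated $J^1N$ and $V=T^*N\times S^1$, where $N$ is closed and connected, of dimension $n\ge1$. We ask how large the resulting structures are, and how much information about a contactomorphism they retain.

Let $\Cont_0(J^1N)$ consist of the time-$1$ maps of contact isotopies supported over a compact subset of $T^*N$, and let $\Cont_{0,c}(J^1N)$ and $\cG=\Cont_{0,c}(V)$ come from compactly supported isotopies. By lifting we regard $\cG$ as a subgroup of $\Cont_0(J^1N)$. It commutes with $T_1$, where $T_c$ is translation by $c$ along $\R$. We call an element of $\cG$ \emph{strict} if it is generated by a Hamiltonian pulled back from $T^*N$.

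For a closed connected manifold $Y$, let $\cL(Y)$ be the Legendrian isotopy class of the zero section $O\subset J^1Y$. Two elements $L,L'\in\cL(Y)$ have spectral numbers $\ell_-(L,L')\le\ell_+(L,L')$, which for the $1$-jets of $f,f'$ are the minimum and maximum of $f-f'$. Write $L\le L'$ if $\ell_+(L,L')\le0$. By \cite[Theorem 1.1]{Z}, each of the three groups has a biinvariant partial order, in which $\phi$ precedes $\psi$ if $\phi L\le\psi L$ for all $L$ in the orbit of $O$ under that group. For the first two groups the orbit is all of $\cL(N)$, so we denote both orders by $\le$. The order on $\cG$ is denoted $\preceq$.

Now let $M$ be any closed connected manifold, possibly a point. Pulling Hamiltonians back to $J^1(N\times M)$ turns $\phi\in\Cont_0(J^1N)$ into a contactomorphism $\widehat\phi$ of $J^1(N\times M)$. Define
$$\phi\le_\st\psi\quad\Longleftrightarrow\quad \widehat\phi L\le\widehat\psi L\ \text{ for all }M\text{ and all }L\in\cL(N\times M).$$

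\begin{thm}\label{thm_orders}
The relation $\le_\st$ is a biinvariant partial order on $\Cont_0(J^1N)$, and
$$\phi\le_\EP\psi\ \Longrightarrow\ \phi\le_\st\psi\ \Longrightarrow\ \phi\le\psi .$$
The second implication cannot be reversed for any $N$. There is a strict $\chi\in\cG$ such that $L\le\widehat\chi L$ for all $L\in\cL(N\times M)$ whenever $\dim M<n$, while this fails for $M=S^n$. In particular, neither $\le$ on $\Cont_0(J^1N)$ nor $\preceq$ on $\cG$ coincides with $\le_\EP$.
\end{thm}

We turn to the metrics. For $\phi\in\cG$, let $\rho_+(\phi)$ be the least integer $k$ such that $\phi L\le T_kL$ for all $L\in\cG\cdot O$. Then $\phi\preceq\psi$ means $\rho_+(\phi\psi^{-1})\le0$, and Zapolsky's two norms are
$$\rho_{\sup}(\phi)=\max\big(\rho_+(\phi),\rho_+(\phi^{-1})\big),\qquad \rho_{\osc}(\phi)=\max_{L\in\cG\cdot O}\big(\lceil\ell_+(\phi L,L)\rceil-\lfloor\ell_-(\phi L,L)\rfloor\big).$$
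According to \cite[Theorem 1.3]{Z}, $(\cG,\preceq,\rho_{\sup})$ contains an ordered isometric copy of $\Z$. Fix a Riemannian metric on $N$. For $f\in C^\infty_c((0,\infty))$, let $\phi_f\in\cG$ be the time-$1$ map of $f(|p|)$.

\begin{thm}\label{thm_flats}
The map $f\mapsto\phi_f$ is an injective homomorphism, and $\phi_f\preceq\phi_g$ if and only if $f\le g$. Moreover,
$$\rho_+(\phi_f)=\lceil\max f\rceil,\qquad\rho_{\sup}(\phi_f)=\lceil\max|f|\rceil,\qquad\rho_{\osc}(\phi_f)=\lceil\max f\rceil-\lfloor\min f\rfloor .$$
\end{thm}

Bump functions of height one with disjoint supports therefore give an isometric embedding of the ordered group $\bigoplus_{\mathbb N}\Z$, with the supremum norm. If the group law is disregarded, the countable subspaces of $\cG$ can be described completely.

\begin{coroll}\label{cor_universal}
Let $X$ be a countable set and $d\colon X\times X\to\Z$ a function. There is an injection $x\mapsto\phi_x$ of $X$ into $\cG$ with $\rho_+(\phi_x\phi_y^{-1})=d(x,y)$ if and only if $d$ is nonnegative, satisfies the triangle inequality, and $d(x,y)=d(y,x)=0$ exactly when $x=y$. In particular, every countable partially ordered set embeds in $(\cG,\preceq)$, and every countable integer-valued metric space embeds isometrically in $(\cG,\rho_{\sup})$.
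\end{coroll}

\begin{rem}
Fraser, Polterovich and Rosen \cite{FPR} defined a norm $\nu_*\ge\rho_{\sup}$ from the order $\le_\EP$. For its version on the universal cover they found quasi-isometric copies of $\R^k$, under hypotheses on $N$ such as the existence of a metric without contractible closed geodesics. Arlove and Cant \cite{AC} embed $\R^\infty$ quasi-isometrically for certain closed prequantization spaces. Radial Hamiltonians were used for such purposes by Usher \cite{U}. The closest result to theorem \ref{thm_flats} is symplectic: Feng and Zhang \cite{FZ}, building on Mailhot \cite{Ma}, embed $C_c^\infty((0,1))$ quasi-isometrically into the Hamiltonian group of any codisc bundle with its spectral norm.
\end{rem}

The last result measures the effect of stabilization. Let $\rho_+^\st(\phi)$ be the least integer $k$ such that $\widehat\phi L\le T_kL$ for all $M$ and all $L\in\cL(N\times M)$. Put $\rho^\st(\phi)=\max\big(\rho^\st_+(\phi),\rho^\st_+(\phi^{-1})\big)$.

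\begin{thm}\label{thm_metrics}
The function $\rho^\st$ is a conjugation-invariant norm on $\cG$, and $\id\le_\st\phi\le_\st\psi$ implies $\rho^\st(\phi)\le\rho^\st(\psi)$.
\begin{enumerate}
\item If $a=\rho_+(\phi)$ and $b=\rho_+(\phi^{-1})$, then
$$a\le\rho_+^\st(\phi)\le a+(n+1)(a+b).$$
Hence $\rho_{\sup}\le\rho^\st\le(2n+3)\rho_{\sup}$. For strict $\phi$, the coefficient $n+1$ can be replaced by $n$.
\item For all integers $a,b\ge0$ there is a strict $\phi$ with
$$\rho_+(\phi)\le a,\qquad\rho_+(\phi^{-1})\le b,\qquad\rho_+^\st(\phi)=a+(a+b).$$
\end{enumerate}
\end{thm}

\begin{rem}
The comparison of the known biinvariant metrics is discussed in \cite{FPR} and \cite{S2}. If $\nu_*(\phi)\le k$, then the lift of $\phi$ is generated by a Hamiltonian $\le k$ and also by one $\ge-k$, so $\rho^\st\le\nu_*$. Taking $a=b$ in (ii) shows that $\nu_*\ge3\rho_{\sup}$ on elements of arbitrarily large norm. For Hamiltonian diffeomorphisms of $\R^{2n}$, a supremum over Lagrangians similar to $\rho_{\osc}$ was bounded above by Viterbo's norm in \cite{H}.
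\end{rem}

\begin{rem}
For $N=S^1$ and strict $\phi$, the upper bound in (i) is attained for every $(a,b)$. In general we do not determine the best coefficient of $a+b$. The theorem places it between $1$ and $n+1$.
\end{rem}

\begin{organization}
Two short subsections describe the method and the conventions. Section \ref{sec_sp} recalls the spectral numbers and proves three estimates for them. Section \ref{sec_proofs} derives the results above.
\end{organization}

\subsection{Method}

For theorem \ref{thm_flats} we test on the $1$-jet of a steep function and follow one minimax value through a deformation.

The element $\chi$ rotates a ball by more than half a turn and less than a full one. If it moved a Legendrian far downwards, then two copies of a minimax cycle would produce a closed manifold of positive dimension carrying an involution with an odd number of fixed points. This is impossible \cite{CF}. The idea of squaring a cycle equivariantly is familiar from Smith theory and from \cite{Se}.

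For the upper bound in theorem \ref{thm_metrics}, bounds on $1$-jets give interleavings, as in \cite{KSh}. These control the stalks of the sheaf kernel of $\phi$ along the diagonal, and we pass from stalks to a global bound at a cost proportional to the dimension. This last step is modelled on Viterbo's inverse reduction inequality \cite{V2}, which has the same shape; see also \cite{GV}.

\subsection{Preliminaries and notations}

The contact form is $\sigma=dz-p\,dq$, so that $j^1f=\{(q,d_qf,f(q))\}$. The convention of \cite{Z} differs by $p\mapsto-p$. The flow $\phi_H^t$ of a contact Hamiltonian is determined by $\sigma(X_H)=H$. If $H$ does not depend on $z$, then
$$\dot q=-H_p,\qquad\dot p=H_q,\qquad\dot z=H-pH_p.$$
The change of $z$ along a closed orbit in $T^*N$ is its \emph{action}. If $\phi^*\sigma=e^g\sigma$, then $\widehat\phi$ acts by $\phi$ on $J^1N$ and multiplies the covector in $T^*M$ by $e^g$. Thus $\phi\mapsto\widehat\phi$ is a well-defined homomorphism. All coefficients are in $\kk=\Z_2$.

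\section{Spectral numbers and three estimates}\label{sec_sp}

\subsection{Spectral numbers via generating functions}

Every $L\in\cL(Y)$ has a generating function quadratic at infinity (gfqi) $S\colon Y\times E\to\R$. It is unique up to stabilization and fiberwise diffeomorphism, and such functions exist in families along isotopies \cite{Cha,Che,T}. We require that $S$ differ from a nondegenerate quadratic form $Q$ by a bounded function with bounded fiber derivative. A cutoff then makes $S=Q$ outside a compact set without changing $L$ or the minimax values.

The minimax values of $S(q,\xi)-S'(q,\xi')$ for the point class and the fundamental class of $Y$ are $\ell_-(L,L')$ and $\ell_+(L,L')$. The minimax value of $S(q,\cdot)$ is denoted $\ell_q(L)$. We use the following standard facts \cite{V1,Bh,CFP}, most of which are collected in \cite[Section 2.1]{Z}.

\begin{prop}\label{prop_std}
\begin{enumerate}
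\item $L$ meets $T_cL'$ for $c=\ell_\pm(L,L')$, and $L$ has a point over $q$ at height $\ell_q(L)$. These numbers vary continuously along isotopies, and they increase by $c$ when $L$ is replaced by $T_cL$.
\item $\ell_+(L,L')=-\ell_-(L',L)$ and $\ell_\pm(L,L)=0$. The number $\ell_+$ satisfies the triangle inequality, and $\ell_q(L)-\ell_q(L')\le\ell_+(L,L')$.
\item The sign of $\ell_\pm(L,L')$ is unchanged when a contact isotopy is applied to both Legendrians.
\item $\inf H\le\ell_\pm(\phi_H^1L,L)\le\sup H$. If $H\le H'$, then $\phi^1_HL\le\phi^1_{H'}L$.
\end{enumerate}
\end{prop}

Since Legendrians are compact, these facts apply to all Hamiltonians with complete flows. By (iii), $\ell_+(\alpha\phi\alpha^{-1}O,O)\le k$ is equivalent to $\phi L\le T_kL$ for $L=\alpha^{-1}O$, provided $\alpha$ commutes with $T_k$. This identifies the definitions in the introduction with those of \cite{Z}. It also shows that strict contactomorphisms preserve $\ell_\pm$.

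\subsection{Steep graphs and cosphere bundles}

Fix a function $g\ge0$ on $N$ which vanishes only at one point $q$, a nondegenerate minimum. Put $L_\kappa=j^1(\kappa g)$. Every $1$-jet lies in $\cG\cdot O$, as one sees by cutting off a Hamiltonian pulled back from $N$.

\begin{prop}\label{prop_sphere}
Let $H$ be a compactly supported Hamiltonian on $V$, and let $r>0$. If $H\ge c$ on $\{|p|=r\}$ at all times, then $\liminf_{\kappa\to\infty}\ell_+(\phi^1_HL_\kappa,L_\kappa)\ge c$.
\end{prop}

\begin{proof}
Let
$$F(u)=-(u^2-r^2)^2,\qquad P(u)=F(u)-uF'(u)=(u^2-r^2)(3u^2+r^2).$$
Then $|F'|\le\frac2r|P|$. The flow $\psi^t$ of $F(|p|)$ preserves $u=|p|$, moves the base point along a geodesic with speed $|F'(u)|$, and changes $z$ at the rate $P(u)$. It fixes $\{|p|=r\}$ pointwise.

Choose $g_0$ with $g_0(q)=0$ and $|d_qg_0|=r$, and choose $t_0>0$ so small that $\psi^{t_0}(j^1g_0)$ is a $1$-jet. Then $\ell_q(\psi^{t_0}j^1g_0)=0$. Take any $\varepsilon>0$ such that $\varepsilon<t_0r^4$ and $2\varepsilon/r$ is less than the injectivity radius. For some $t_1\ge t_0$ we have $H\ge c-\varepsilon+t_1F(|p|)$. It suffices to show that
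\begin{equation}\label{eq_claim}
\ell_q(\psi^{t_1}L_\kappa)>-\varepsilon\quad\text{for large }\kappa,
\end{equation}
because then $\ell_+(\phi^1_HL_\kappa,L_\kappa)\ge\ell_q(\phi^1_HL_\kappa)\ge c-2\varepsilon$.

For large $\kappa$ we have $\kappa g\ge g_0-\varepsilon/2$, so $\ell_q(\psi^{t_0}L_\kappa)\ge-\varepsilon/2$. If \eqref{eq_claim} fails along a sequence $\kappa\to\infty$, then $\ell_q(\psi^tL_\kappa)=-\varepsilon$ for some $t=t(\kappa)\in[t_0,t_1]$. Hence there is a point $x=x(\kappa)$ such that, with $u=\kappa|d_xg|$,
$$\kappa g(x)+tP(u)=-\varepsilon,$$
and $x$ is joined to $q$ by a geodesic of length $t|F'(u)|$.

The equation forces $u<r$ and bounds $\kappa g(x)$, so $x\to q$. Near $q$ we have $g\le C|dg|^2$, and thus $\kappa g(x)\le Cr^2/\kappa\to0$. Passing to a limit of $(t,u)$, we obtain $tP(u)=-\varepsilon$ and a geodesic loop at $q$ of length $t|F'(u)|\le2\varepsilon/r$. This loop is constant, so $u=0$ or $u=r$. Then $\varepsilon=tr^4$ or $\varepsilon=0$, and both are excluded.
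\end{proof}

\subsection{Rotations of a ball}

The following is a cohomological form of the fact that an involution of a closed manifold of positive dimension cannot have an odd number of fixed points \cite{CF}.

\begin{lemma}\label{lem_parity}
Let $\iota$ be a smooth involution of a manifold $\Sigma$ of dimension $2k+d$, where $d\ge1$, with fixed submanifold $Z$ of dimension $k$. Let $C\subset\Sigma$ be closed, with $C\cap\iota C$ compact. Then every $\gamma\in H^k(\Sigma,\Sigma-C)$ satisfies $\langle\gamma,[Z]\rangle=0$.
\end{lemma}

\begin{proof}
Pull back Steenrod's equivariant external square of $\gamma$ \cite[Chapter VII]{SE} by $x\mapsto(x,\iota x)$. This gives a $\Z_2$-equivariant class $\Gamma$ of degree $2k$ supported in $C\cap\iota C$. Its restriction to $Z$ is $\sum_iu^{k-i}\mathrm{Sq}^i(\gamma|_Z)$, where $u$ generates $H^1(B\Z_2)$. In compactly supported cohomology this equals $u^k\gamma|_Z$, since $\dim Z=k$.

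Replace $Z$ by its normal sphere bundle and divide by the resulting free involution. We get a manifold of dimension $2k+d$, whose boundary is a bundle over $Z$ with fiber $\R P^{k+d-1}$. The compactly supported class $u^{d-1}\Gamma$ is defined on the whole manifold, so it evaluates to zero on the boundary. There it equals $u^{k+d-1}\gamma|_Z$, which evaluates to $\langle\gamma,[Z]\rangle$.
\end{proof}

Choose a coordinate ball $\Omega\subset N$. Identify it radially with $\R^n$, in such a way that points at a small distance $\delta$ from $\partial\Omega$ have norm $e^{1/\delta}$. Constant vector fields then vanish to infinite order at $\partial\Omega$. So translations extend to a smooth action $(x,y)\mapsto x+y$ of $\R^n$ on $N$, trivial outside $\Omega$.

Let $a,b\ge0$ be integers, not both zero. Choose a smooth compactly supported $\eta\colon[0,\infty)\to\R$ such that:
\begin{itemize}
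\item $\eta(0)=\frac12-(a+2b)$, and $\eta'$ equals a constant $\theta\in(\frac12,1)$ near $0$;
\item $\eta(0)\le\eta\le a$ and $-\frac12<\eta'<1$, and $\eta'$ vanishes only where $\eta\in\{0,a\}$;
\item $\eta(s)-s/2\ge-b$ whenever $\eta'(s)=\frac12$.
\end{itemize}
To obtain it, take a concave smoothing of $\min(\eta(0)+\theta s,a)$ and then descend slowly from $a$ to $0$. Where $\eta'=\frac12$, the value of $\eta-s/2$ is close to $a-(a+b-\frac14)/\theta$. This tends to $\frac14-b$ as $\theta\to1$.

Let $\chi^t$ be the flow of $H=\eta(\pi|x|^2+\pi|p|^2)$, supported in $T^*\Omega=\R^{2n}$, and put $\chi=\chi^1$. It rotates the sphere $\{\pi|x|^2+\pi|p|^2=s\}$ through the angle $2\pi t\eta'(s)$. A $t$-periodic orbit on that sphere has action $t(\eta-s\eta')$. Hence the origin, with action $2\eta(0)<-2b$, is the only fixed point of $\chi^2$ in $T^*N$ with action less than $-2b$.

\begin{prop}\label{prop_rotation}
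\begin{enumerate}
\item If $\dim M<n$, then $\ell_-(\widehat\chi L,L)\ge-b$ for all $L\in\cL(N\times M)$.
\item There is $L\in\cL(N\times S^n)$ with $\ell_-(\widehat\chi L,L)=\eta(0)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Suppose that $\ell_-(\widehat\chi L,L)<c<-b$. Note that $c<0$, and that $c>\eta(0)$ by proposition \ref{prop_std}(iv).

\emph{Step 1: generating functions.} For large $m$ there is $f\in C^\infty_c(\R^{2n})$ such that $\chi^{1/m}$ is given by
$$(x+\partial_pf,\ p,\ z)\longmapsto(x,\ p+\partial_xf,\ z+f-\langle p,\partial_pf\rangle),\qquad f=f(x,p).$$
Extend $f$ by zero to $N\times\R^n$. For $x\in N$ and $\omega=(y_1,p_1,\dots,y_m,p_m)\in\R^{2nm}$, put $x_m=x$, $x_{j-1}=x_j+y_j$, $y(\omega)=\sum_jy_j$, and
$$A(x,\omega)=\sum_{j=1}^m\big(f(x_j,p_j)-\langle p_j,y_j\rangle\big).$$
Let $S(x,\mu,\xi)$ be a gfqi for $L$, with $\mu\in M$ and $\xi\in E=\R^r$, equal to $Q$ outside a compact set. Then $S(x+y(\omega),\mu,\xi)+A(x,\omega)$ is a gfqi for $\widehat\chi L$. Over $\Omega$ this is the usual composition formula. Near $N-\Omega$ the fiber-critical equations give $\omega$ uniquely, with all $y_j=0$, and one recovers $L$.

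Thus $\ell_-(\widehat\chi L,L)$ is the minimax value of the point class for
$$h(x,\mu,\omega,\xi,\xi')=S(x+y(\omega),\mu,\xi)+A(x,\omega)-S(x,\mu,\xi')$$
on $W=N\times M\times\R^{2nm}\times E\times E$. The quadratic part of $h$ has index $nm+r$. For a large constant $R$, choose a simplicial chain $\beta\subset\{h<c\}$ of that dimension which has $\partial\beta\subset\{h<-R\}$ and represents the point class.

\emph{Step 2: closed paths.} Let
$$X_1=\{(x,\omega)\mid y(\omega)=0\},\qquad X_2=\{(x,\omega,\omega')\mid y(\omega)+y(\omega')=0\},$$
with the functions $A_1=A|_{X_1}$ and $A_2=A(x,\omega)+A(x+y(\omega),\omega')$. The involution
$$\iota(x,\omega,\omega')=(x+y(\omega),\omega',\omega)$$
preserves $A_2$. Its fixed set is $X_1$, on which $A_2=2A_1$. Over $\Omega$,
$$A_k=\sum_{j\in\Z/km}\big(f(x_j,p_j)+\langle p_j,x_j-x_{j-1}\rangle\big).$$
Its critical points are the fixed points of $\chi^k$, and its critical values are their actions. Over $N-\Omega$ the only critical value is $0$. So the origin is the only critical point of $A_k$ in $\{A_k\le kc\}$.

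Replace the coordinate $x$ by the barycenter of the $x_j$, which is $x$ translated by a linear function of the $y_j$. Then $X_k$ is the product of $N$ and a vector space, and $\iota$ acts linearly on the second factor only. Use an invariant product metric.

The Palais--Smale condition holds at negative levels. Indeed, if the fiber derivative of $A_k$ tends to zero along a sequence, then the $y_j$ and the differences $p_j-p_{j+1}$ are bounded. If the $p_j$ tend to infinity, then the terms containing $f$ vanish, these bounded quantities tend to zero, and $A_k\to0$.

We next count the positive directions of the Hessian at the origin. The Hessian is, up to a factor, the value at $\tau=1/m$ of the quadratic form
$$\sum_{j\in\Z/km}\big(q_\tau(x_j,p_j)+\langle p_j,x_j-x_{j-1}\rangle\big),$$
where $q_\tau$ generates the time-$\tau$ flow of $\theta\pi(|x|^2+|p|^2)$. Since $\partial_\tau q_\tau=\theta\pi(|x|^2+|p+\partial_xq_\tau|^2)$, this form increases strictly with $\tau$. It is degenerate exactly when $km\tau\theta\in\Z$, and then its nullity is $2n$. At $\tau=0$ its signature is zero, because it changes sign under $p\mapsto-p$. As $\frac12<\theta<1$, there is no further degeneracy for $k=1$ and exactly one for $k=2$.

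Let $\cW_k\subset\{A_k<kc\}$ be the stable manifold of the origin for the negative gradient flow. The count gives
\begin{equation}\label{eq_dim}
\dim\cW_1=nm+n,\qquad\dim\cW_2=2nm+3n .
\end{equation}
The manifold $\cW_2$ is $\iota$-invariant, with fixed set $\cW_1$. We have $A_k\ge k\eta(0)$ on $\cW_k$, and $\cW_k\cap\{A_k\le c'\}$ is compact for every $c'<kc$.

\emph{Step 3: an intersection number.} Let $Z=\cW_1\times M\times\{\xi=\xi'\}\subset W$. We claim that $\beta\cdot Z=1$.

On the submanifold $Z_0=X_1\times M\times\{\xi=\xi'\}$ we have $h=A_1$. Intersecting $\beta$ with $Z_0$ and projecting to $X_1$ gives a class
$$\beta_1\in H_{nm-n}(\{A_1<c\},\{A_1<-R\}).$$
By Morse theory this group is $\Z_2$, and its generator is detected by intersection with $\cW_1$. So it suffices to show that $\beta_1$ is nonzero in $H_{nm-n}(X_1,\{A_1<-R\})$.

For this purpose we may replace $\beta$ by a large disc lying over one point of $N\times M$, in the negative space
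$$\{p_j=y_j\text{ for all }j,\ \xi\in E^-,\ \xi'\in E^+\}.$$
Here $E^\pm$ are the positive and negative spaces of $Q$. The disc meets $Z_0$ transversally, in a disc in $\{p_j=y_j,\ \sum y_j=0\}$. The latter disc meets the closed submanifold $\{y_1=\dots=y_m=0\}$ of $X_1$ once, transversally. On this submanifold $A_1\ge-m\max|f|>-R$. The claim follows.

\emph{Step 4: parity.} On $\Sigma=\cW_2\times M\times E\times E$, extend $\iota$ by exchanging $\xi$ and $\xi'$. Its fixed set is $Z$. By \eqref{eq_dim},
$$\dim\Sigma-2\dim Z=n-\dim M\ge1 .$$
Let $\pi\colon\Sigma\to W$ forget $\omega'$. The terms containing $S$ cancel in the sum
\begin{equation}\label{eq_cancel}
h\circ\pi+h\circ\pi\circ\iota=A_2 .
\end{equation}
Put $C=\pi^{-1}|\beta|$, where $|\beta|$ is the support of $\beta$. On $C\cap\iota C$ the variables $\xi,\xi'$ are bounded, and $A_2\le2\max_{|\beta|}h<2c$. So this set is compact.

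Remove from $\Sigma$ the closed set $\pi^{-1}|\partial\beta|$ and its image under $\iota$. If $R$ is so large that $c-R<2\eta(0)$, then \eqref{eq_cancel} shows that no point of $C\cap\iota C$ is removed. No point of $Z$ is removed either. The Poincar\'e dual of $\beta$ pulls back to a class $\gamma$ supported in $C$, of degree
$$\dim W-(nm+r)=\dim Z.$$
Lemma \ref{lem_parity} gives $\beta\cdot Z=\langle\gamma,[Z]\rangle=0$, contradicting step 3.

(ii) Take $R$ larger than the radius of the support of $H$. Let $w\colon S^n\to\R^n$ be $R$ times the orthogonal projection. Let $L=j^1G$, where $G(x,\mu)=\langle x,w(\mu)\rangle$ for $|x|\le R$. Over this region, a point of $L$ has $p=w(\mu)$, and its covector in $T^*S^n$ is $(d_\mu w)^*x$.

If $(x,p)$ lies in the support of $H$, then $d_\mu w$ is invertible, so the $T^*S^n$-component of the point determines $(x,p)$. The map $\widehat\chi^t$ does not change that component. Hence points of $\widehat\chi^tL\cap T_cL$ come from fixed points of $\chi^t$ with action $c$. Since $|\eta'|<1$, we obtain
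$$\ell_-(\widehat\chi^tL,L)\in\{t\eta(0),\,0,\,ta\}\qquad(0<t\le1).$$
For small $t$, the Legendrian $\widehat\chi^tL$ is the $1$-jet of $G+tH|_L+o(t)$, and $\min_LH=\eta(0)<0$. So the first value is taken for small $t$, and by continuity it is taken for $t=1$.
\end{proof}

\subsection{From graphs to all Legendrians}

We use the derived category of sheaves of $\kk$-vector spaces \cite{KS}, and write $s$ or $t$ for the height coordinate. Let $L\in\cL(Y)$ have a gfqi $S$, equal outside a compact set to a form of index $i$. Put
$$\cF_L=R\pi_!\,\kk_{\{S\le t\}}[i],\qquad\pi\colon Y\times E\times\R\to Y\times\R .$$
This standard sheaf (compare \cite{V3}) depends only on $L$. It is zero for $t\ll0$ and constant of rank one for $t\gg0$, and away from the zero section its microsupport lies in the cone over $L$. For $L=j^1f$ it is $\cF_f=\kk_{\{t\ge f\}}$.

There is a unique nonzero morphism $e_L\colon\kk_{Y\times\R}\to\cF_L$, and it is an isomorphism for $t\gg0$. Call $v\colon\cF_L\to\cF_{L'}$ \emph{unital} if $ve_L=e_{L'}$.

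Let $\phi$ belong to $\cG$ or to $\Cont_{0,c}(J^1N)$. View $J^1N$ as an open subset of the cosphere bundle of $N\times\R$, and extend an isotopy ending at $\phi$ by the identity. By \cite[Theorem 3.7]{GKS}, there is a unique family of kernels which starts at the constant sheaf on the diagonal and has microsupport on the graph of the isotopy. These kernels are invertible and properly supported.

Let $K$ be the time-$1$ kernel, with source variables $(x,s)$ and target variables $(x',t)$. Write $\cF\circ K$ for convolution in these variables. By uniqueness, $K$ is invariant under the translations that commute with the isotopy. It is bounded, and $|t-s|$ is bounded on its support. We need two properties.
\begin{itemize}
\item[(K1)] $\cF_L\circ K\cong\cF_{\widehat\phi L}$ for $L\in\cL(N\times M)$.
\item[(K2)] The proper direct image of $K$ under forgetting $s$ is $\kk_{\{x=x'\}}$. In particular $\kk\circ K\cong\kk$.
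\end{itemize}
For (K1), the family of kernels and a family of gfqi give two families of sheaves. Both have microsupport on the trace of the Legendrian isotopy, and they agree at time $0$. So they agree by \cite[Proposition 3.12]{GKS}. For (K2), the Hamiltonian vanishes on covectors with zero $ds$-component. The microsupport of the family of direct images therefore has zero time component, and the family is constant.

It follows that convolution with $K$ takes $e_L$ to $e_{\widehat\phi L}$ and preserves unital morphisms.

\begin{lemma}\label{lem_unital}
If $\ell_+(L,L')<0$, there is a unital morphism $\cF_L\to\cF_{L'}$. If there is one, then $\ell_+(L,L')\le0$.
\end{lemma}

\begin{proof}
By (K1), applied on $J^1Y$, and proposition \ref{prop_std}(iii), we may assume $L=O$. The triangle $\kk_{\{t<0\}}\to\kk\to\cF_O$ shows that a unital morphism exists if and only if the class $e_{L'}$ restricts to zero on $\{t<0\}$.

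If $S$ generates $L'$, then $H^0(\{t\le c\};\cF_{L'})=H^i_c(\{S\le c\})$, and $e_{L'}$ restricts to the Thom class. By Poincar\'e duality this restriction is zero for $c<\ell_-(L',O)$ and nonzero for $c>\ell_-(L',O)$. Finally, $\ell_-(L',O)=-\ell_+(O,L')$.
\end{proof}

\begin{prop}\label{prop_graphs}
Let $\phi\in\cG$ and $a,b\in\R$. Suppose that $-b\le\ell_\pm(\phi j^1f,j^1f)\le a$ for all $f\in C^\infty(N)$. Then, for all $M$ and all $L\in\cL(N\times M)$,
$$\ell_+(\widehat\phi L,L)\le a+(n+1)(a+b).$$
If $\phi$ is strict, $n+1$ can be replaced by $n$.
\end{prop}

\begin{proof}
After increasing $a$ and $b$ slightly, we may assume that the inequalities in the hypothesis are strict. Put $\delta=a+b>0$ and $\Phi=(\,\cdot\,)\circ K$.

\emph{Step 1: stalks.} Lemma \ref{lem_unital} gives unital morphisms $\cF_{f-b}\to\Phi\cF_f\to\cF_{f+a}$ for every $f$. The composition
$$\Phi\cF_{f-\delta}\to\cF_{f-b}\to\Phi\cF_f$$
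is unital, hence nonzero. Since $\Phi$ is an equivalence and $\Hom(\cF_{f-\delta},\cF_f)=\Z_2$, it is the image under $\Phi$ of the restriction morphism. Write $e\colon\kk\to\Phi\cF_f$ for the canonical morphism. On the cohomology of the stalks at a point $(x,t)$ we conclude:
\begin{itemize}
\item[(a)] $e$ is injective if $t\ge f(x)+a$;
\item[(b)] the image of the restriction $\Phi\cF_{f-\delta}\to\Phi\cF_f$ lies in the image of $e$.
\end{itemize}

Let $K_\Delta$ be the restriction of $K$ to $\{x=x'\}$. Let $\varpi\colon\{x=x'\}\to B=N\times\R$ forget $s$. By (K2) there are distinguished triangles
$$U_c\to\kk_B\to V_c,\qquad U_c=R\varpi_!\big((K_\Delta)_{\{s<t-c\}}\big),\quad V_c=R\varpi_!\big((K_\Delta)_{\{s\ge t-c\}}\big),$$
with compatible morphisms $U_{c+\delta}\to U_c$ and $V_{c+\delta}\to V_c$.

Fix $(x,t)\in B$. Choose an increasing sequence of functions $f_j$ with $f_j(x)=t-c$, tending to infinity away from $x$. The closed sets $\{s\ge f_j\}$ decrease to $\{x\}\times[t-c,\infty)$, and $K$ is properly supported. Therefore
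$$H^*(V_c)_{(x,t)}=\varinjlim_jH^*(\Phi\cF_{f_j})_{(x,t)},$$
compatibly with the morphisms from $\kk$. The functions $f_j-\delta$ give $V_{c+\delta}$ in the same way.

Let $c\ge a$. By (a), $\kk_B\to V_c$ is injective on cohomology sheaves. So $U_c\to\kk_B$ is zero on cohomology sheaves, and those of $U_c$ are the shifted cokernels. By (b), $U_{c+\delta}\to U_c$ is also zero on cohomology sheaves.

\emph{Step 2: globalization.} Let $c=a+(n+1)\delta$. The morphism $U_c\to\kk_B$ is the composition
$$U_{a+(n+1)\delta}\to\dots\to U_{a+\delta}\to U_a\to\kk_B$$
of $n+2$ morphisms that vanish on cohomology sheaves. Each of them strictly raises the filtration on $H_c^*(B;\cdot)$ given by the spectral sequence with $E_2^{pq}=H^p_c(B;\mathcal H^q)$. Only $0\le p\le n+1$ occurs, so the composition induces zero on $H^*_c$. By Verdier duality, a morphism to $\kk_B$ is determined by its effect on $H_c^{n+1}$. Hence $U_c\to\kk_B$ is zero.

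If $\phi$ is strict, then $K$ depends on $s,t$ only through $t-s$. All these sheaves are then pulled back from $N$, so $p=0$ does not occur. In this case $c=a+n\delta$ suffices.

\emph{Step 3: a morphism of kernels.} The isomorphism $R\varpi_!K_\Delta\cong\kk_B$ is adjoint to a morphism $\lambda\colon K\to\kk_{\{x=x'\}}[1]$. The composition of $\lambda$ with the restriction to $\kk_{\{x=x',\,s\le t-c\}}[1]$ is adjoint to $U_c\to\kk_B$, so it vanishes. Thus $\lambda$ lifts to
$$v\colon K\to K_c:=\kk_{\{x=x',\,s>t-c\}}[1].$$
Since closed half-lines have no compactly supported cohomology, $\cF_L\circ\kk_{\{x=x',\,s\ge t-c\}}=0$. Consequently
$$\cF_L\circ K_c\cong\cF_L\circ\kk_{\{x=x',\,s=t-c\}}=\cF_{T_cL}.$$
By (K1), $v$ induces a morphism $\cF_{\widehat\phi L}\to\cF_{T_cL}$.

The morphism $\kk\circ\lambda$ is an isomorphism by (K2). So is $\kk\circ K_c\to\kk\circ\kk_{\{x=x'\}}[1]$, and hence so is $\kk\circ v$. Also, $e_L\circ K_c$ is an isomorphism for $t\gg0$, so it equals $e_{T_cL}$. The induced morphism is therefore unital, and lemma \ref{lem_unital} gives $\widehat\phi L\le T_cL$.
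\end{proof}

\section{Proofs}\label{sec_proofs}

\subsection{Partial orders}

\begin{proof}[Proof of theorem \ref{thm_orders}]
Reflexivity and transitivity of $\le_\st$ follow from proposition \ref{prop_std}(ii), and left invariance follows from (iii). Right invariance holds because $\widehat\alpha$ permutes $\cL(N\times M)$. Taking $M$ to be a point shows that $\le_\st$ implies $\le$. The latter is antisymmetric \cite[Theorem 1.1]{Z}, hence so is $\le_\st$. A nonnegative Hamiltonian pulls back to a nonnegative one, so $\le_\EP$ implies $\le_\st$ by proposition \ref{prop_std}(iv).

Now apply proposition \ref{prop_rotation} with $a=1$ and $b=0$. It gives $L\le\widehat\chi L$ whenever $\dim M<n$. In particular $\id\le\chi$ and $\id\preceq\chi$. It also gives $L\in\cL(N\times S^n)$ with $\ell_-(\widehat\chi L,L)=-\frac12$. So $\id\le_\st\chi$ fails, and therefore $\id\le_\EP\chi$ fails.
\end{proof}

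\subsection{Metrics}

Applying proposition \ref{prop_sphere} with $c=0$ and $r$ large shows that $\rho_+\ge0$ on $\cG$.

\begin{proof}[Proof of theorem \ref{thm_flats}]
The functions $f(|p|)$ Poisson commute and do not depend on $z$, so $f\mapsto\phi_f$ is a homomorphism. For every $L$ we have $\min f\le\ell_\pm(\phi_fL,L)\le\max f$. The maximum of $f$ is attained at some $r>0$, so proposition \ref{prop_sphere} gives
$$\ell_+(\phi_fL_\kappa,L_\kappa)\to\max f .$$
Since $\phi_f$ is strict, we also have
$$\ell_-(\phi_fL_\kappa,L_\kappa)=-\ell_+(\phi_{-f}L_\kappa,L_\kappa)\to\min f .$$
For large $\kappa$, the single Legendrian $L_\kappa$ thus realizes both $\lceil\max f\rceil$ and $\lfloor\min f\rfloor$. This proves the three formulas. Finally, $\phi_f\preceq\phi_g$ means $\lceil\max(f-g)\rceil\le0$, that is, $f\le g$. Injectivity follows.
\end{proof}

\begin{proof}[Proof of corollary \ref{cor_universal}]
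The conditions are necessary because $\rho_+$ is nonnegative and subadditive and $\preceq$ is a partial order.

Conversely, fix $x_0\in X$. Consider the functions $u\colon X\to\Z$ with $u(x_0)=0$ and $u(x)-u(y)\le d(x,y)$ for all $x,y$. They form a closed subset of a countable product of finite sets, which we identify homeomorphically with a compact set $P\subset[1,2]$. For $x\in X$, define $f_x$ on $P$ by $u\mapsto u(x)$, and let $f_x=0$ outside $(\frac12,3)$. On each remaining open interval, interpolate between the two end values by a monotone smooth step function. Take this function to be constant near the ends and independent of $x$.

By uniform continuity on $P$, the function $f_x$ is nonconstant on only finitely many of these intervals, and it is locally constant near $P$. So $f_x\in C_c^\infty((0,\infty))$. By convexity, $f_x-f_y\le d(x,y)$ everywhere. Equality holds at the point $u=d(\cdot,y)-d(x_0,y)$ of $P$. By theorem \ref{thm_flats}, the elements $\phi_{f_x}$ have the required property.

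For a partially ordered set, take $d(x,y)=0$ if $x\le y$ and $d(x,y)=1$ otherwise.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm_metrics}]
By proposition \ref{prop_std}(iv), $\rho^\st_+$ is finite. Clearly $\rho_+^\st\ge\rho_+\ge0$. Since $\widehat\phi$ commutes with $T_1$ and preserves the order of Legendrians, $\rho_+^\st$ is subadditive and conjugation-invariant. It is also monotone for $\le_\st$. Hence $\rho^\st$ is a conjugation-invariant norm, nondegenerate because $\rho^\st\ge\rho_{\sup}$. If $\id\le_\st\phi\le_\st\psi$, then
$$\rho^\st(\phi)=\rho_+^\st(\phi)\le\rho_+^\st(\psi)=\rho^\st(\psi).$$

(i) For every $L\in\cG\cdot O$ we have $T_{-b}L\le\phi L\le T_aL$. This holds in particular for all $1$-jets, so proposition \ref{prop_graphs} applies.

(ii) If $a=b=0$, take the identity. Otherwise, let $\chi$ be the map of proposition \ref{prop_rotation} with the roles of $a$ and $b$ exchanged, and put $\phi=\chi^{-1}$. Part (i) of that proposition, with $M$ a point, gives $\rho_+(\phi)\le a$. The Hamiltonian of $\chi$ is at most $b$, so $\rho_+(\phi^{-1})\le b$. Its minimum is $\frac12-(2a+b)$. By part (ii) of that proposition and proposition \ref{prop_std}(iv),
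$$\rho_+^\st(\phi)=\big\lceil2a+b-\tfrac12\big\rceil=2a+b .\qedhere$$
\end{proof}

\end{document}
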